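\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{alg}[thm]{Algorithm}
\newcommand{\cB}{\mathcal B}
\newcommand{\ul}{\underline}
\newcommand{\case}[1]{\medskip\noindent\textbf{Case: #1.}}

\begin{document}

\title[A pop stack, a queue and a stack in series]
{Permutations sorted by a pop stack,\\ a queue and a stack in series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Smith and Vatter that the permutations sortable by a pop stack, a queue and a stack in series have a basis of 108 permutations, all of length at most 9. We also find the generating function of this class, which is algebraic.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the permutations that can be sorted by sending their entries through a pop stack, then a queue, and then an ordinary stack. A {\em pop stack} is a stack that must release all of its contents whenever it is popped. The queue holds the released entries, so that they may enter the final stack one at a time.

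Theorem \ref{thm:main} shows that the sortable permutations are those avoiding an explicit list of 108 patterns, and that a greedy procedure (Algorithm \ref{alg}) sorts all of them. That the basis has 108 elements, of length at most 9, was conjectured by Smith and Vatter \cite{SV} on the strength of computations by Albert. Theorem \ref{thm:gf} gives the generating function, of which \cite{SV} reports the first ten coefficients. As far as we know, even the finiteness of the basis was open; it is recorded as open in \cite{MSS}.

Knuth \cite{Knuth} showed that one stack sorts exactly the permutations avoiding $231$, while Murphy \cite{Murphy} showed that two stacks in series have no finite basis. It is therefore natural to weaken one or both of the stacks. If the first has depth two, the basis is finite \cite{Elder} and the generating function is algebraic \cite{ELR}, but for every greater depth the basis is infinite \cite{EG}. Pop stacks in series were introduced by Avis and Newborn \cite{AN}, and two pop stacks separated by a queue were analysed by Atkinson and Stitt \cite{AS}. For surveys and open problems see \cite{Bona,Vatter}.

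Smith and Vatter considered the four machines made from a stack and a pop stack, in either order, with or without a queue between them. They found the basis and the enumeration for a pop stack followed directly by a stack. They also proved \cite[Section 2]{SV} that our machine sorts a permutation $\pi$ of length $n$ if and only if a stack followed by a pop stack, with or without a queue, sorts the permutation $i\mapsto n+1-\pi^{-1}(n+1-i)$. Our theorems thus settle both questions for the three remaining machines.

Section \ref{sec:prelim} recalls the description of sortability from \cite{SV} and lists the 108 permutations. In Section \ref{sec:alg} we give the algorithm and prove the conjecture. As in \cite{Elder}, the basis is certified by showing that a deterministic procedure can fail only when a listed pattern is present. Section \ref{sec:gf} contains the enumeration.

\section{Preliminaries}\label{sec:prelim}

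A permutation {\em contains} $\sigma$ if one of its subsequences has the same relative order as $\sigma$, and otherwise {\em avoids} $\sigma$. The {\em basis} of a set closed under taking patterns consists of the minimal permutations outside it.

We identify entries with their values, and write $u\prec v$ when $u$ is to the left of $v$. A {\em segment} is a nonempty run of adjacent entries, and $[u,v]$ is the segment from $u$ to $v$. For sequences, $X<Y$ means that each entry of $X$ is less than each entry of $Y$. The concatenation $XY$ of nonempty sequences is a {\em sum} if $X<Y$ and a {\em skew sum} if $X>Y$. Every sequence splits uniquely into {\em components} $X_1<X_2<\cdots$, none of which is a sum. We use the standard fact \cite{BBL} that a permutation of length at least two avoiding $2413$ and $3142$ is a sum or a skew sum. An increasing pair $u\prec v$ {\em straddles} $p$ if $u<p<v$.

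An entry of a segment $X$ is {\em high} if some entry after $X$ is smaller, and {\em low} otherwise. We call $X$ {\em valid} if
\begin{enumerate}
\item[(V1)] $X$ avoids $132$;
\item[(V2)] no increasing pair in $X$ straddles an entry before $X$;
\item[(V3)] the high entries of $X$ increase;
\item[(V4)] there are no entries $p$ before $X$, $u$ in $X$ and $q$ after $X$ with $q<p<u$.
\end{enumerate}
A {\em division} of a permutation is a partition into segments, called {\em blocks}. It is {\em valid} if every block is.

\begin{lem}[{Smith and Vatter \cite[Section 4]{SV}}]\label{lem:SV}
A division is valid if and only if reversing each block gives a permutation avoiding $231$. A permutation is sortable if and only if it has a valid division.
\end{lem}
\begin{proof}
After the reversals, an occurrence of $231$ is spread over the blocks as $231$, $2|31$, $23|1$ or $2|3|1$. These are the violations of (V1)--(V4), respectively. The pop stack can produce exactly the sequences obtained by reversing the blocks of a division, and the final stack sorts exactly those avoiding $231$.
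\end{proof}

Call an entry {\em bad} if it lies in no valid segment. A sortable permutation has no bad entry. When entries are deleted, whatever is left of a valid segment is valid. In particular, patterns of sortable permutations are sortable.

We now name the configurations that make an entry bad. Let $b$ be an entry that plays the $3$ in some $231$. (Any other entry is a valid segment on its own.) Let $m$ be the least entry after $b$. An entry {\em before} $b$ is {\em small} if it is less than $m$, {\em middle} if its value is between $m$ and $b$, and {\em large} if it exceeds $b$. Let $a$ be the least middle entry, and let $c$ be the last entry less than $a$. Then $a\,b\,c$ is a $231$.

A {\em head} is a subsequence of one of the following forms. Here $x$ is large, $a'$ is a middle entry other than $a$, and digits stand for small entries in the indicated relative order.
\[
\begin{array}{lll}
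H_1=a\,x\,b, & H_2=a'\,a\,b, & H_3=a\,1\,3\,2\,b,\\
H_4=a\,1\,a'\,2\,b,\quad & H_5=2\,x\,a\,1\,b,\quad & H_6=3\,1\,a\,2\,b,\\
H_7=2\,a\,3\,1\,b, & H_8=2\,a\,1\,3\,b, & H_9=2\,4\,3\,a\,1\,b.
\end{array}
\]
The {\em tails} $T_1,\dots,T_7$ are subsequences whose first two entries are $a,b$ and whose patterns are, respectively,
\[
45132,\quad 34152,\quad 35142,\quad 34251,\quad 35241,\quad 23541,\quad 25413.
\]
There are two further tails:
\begin{itemize}
\item $T_8$ is a subsequence $x\,a\,b\,y\,c$ with $b<x<y$;
\item $T_9$ is a subsequence $a\,p\,t\,b\,c\,q$ with $p$ middle, $t$ small and $q<p$.
\end{itemize}

Let $\cB$ be the set in Table \ref{table:B}. It has 35 members of length 6, 11 of length 7, 53 of length 8 and 9 of length 9. A permutation in column $H_i$ and row $T_j$ is the union of that head and that tail. In the other 23 permutations the entry $b$ is underlined.

\begin{table}[ht]
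{\scriptsize\setlength{\arraycolsep}{3pt}
\[
\begin{array}{|c||c|c|c|c|c|c|c|c|c|}
\hline
 &H_1&H_2&H_3&H_4&H_5&H_6&H_7&H_8&H_9\\ \hline\hline
T_1&465132&546132&71328465&61728354&28617354&31728465&27318465&27138465&243819576\\ \hline
T_2&354162&435162&61327485&51627384&28516374&31627485&26317485&26137485&243718596\\
   &364152&&&&&&&&\\ \hline
T_3&365142&436152&61328475&51628374&28517364&31628475&26318475&26138475&243719586\\
   &&536142&&&&&&&\\ \hline
T_4&354261&&61327584&51627483&28516473&31627584&26317584&26137584&243718695\\
   &364251&&&&&&&&\\ \hline
T_5&365241&436251&61328574&51628473&28517463&31628574&26318574&26138574&243719685\\
   &&536241&&&&&&&\\ \hline
T_6&243651&324651&51326874&41526873&28415763&31526874&25316874&25136874&243617985\\
   &253641&&&&&&&&\\
   &263541&&&&&&&&\\ \hline
T_7&265413&326514&51328746&41528736&28417635&31528746&25318746&25138746&243619857\\
   &&426513&&&&&&&\\
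   &&526413&&&&&&&\\ \hline
T_8&&&75132684&74152683&2641573&73152684&72531684&72513684&824361795\\ \hline
T_9&&&57132846&4162735&28461735&31572846&25731846&25713846&243681957\\
   &&&&&&&25371846&&\\ \hline
\end{array}
\]}
{\small
\[
\begin{array}{|lllllll|}
\hline
254\ul{6}13&524\ul{6}13&542\ul{6}13&246\ul{5}13&462\ul{5}13&531\ul{6}24&513\ul{6}24\\
52\ul{6}314&351\ul{4}62&352\ul{4}61&246\ul{3}51&426\ul{3}51&425\ul{3}61&524\ul{3}61\\ \hline
4163\ul{7}25&514\ul{6}372&541\ul{6}372&6143\ul{5}72&6413\ul{5}72&6431\ul{5}72&\\
642\ul{5}731&632\ul{5}741&5732\ul{4}61&&&&\\ \hline
\end{array}
\]}
\caption{The 108 permutations of $\cB$.}\label{table:B}
\end{table}

\begin{lem}\label{lem:unsortable}
No permutation containing a member of $\cB$ is sortable.
\end{lem}
\begin{proof}
We show that $b$ is bad in each member. Suppose $X$ is a valid segment containing $b$. By (V4), it contains $a$ or $c$.

Outside column $H_2$ it cannot contain $a$. For $H_1,H_3,H_4$ this is (V1). For $H_5,\dots,H_9$, condition (V2) would put the whole head in $X$, and the head contains $132$. So $X$ contains $c$ and not $a$. Now $T_1,T_6$ violate (V1), and $T_2,\dots,T_5,T_8$ violate (V2). In $T_7$, (V3) forces the last entry $q$ into $X$. In $T_9$, (V1) excludes $t$ and hence $p$, so (V4) forces $q$ into $X$. In both cases $c,q$ straddles $a$.

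In column $H_2$, if $a\in X$ then $a'\in X$ by (V2), and then $c\in X$ by (V3). So $c\in X$ in any case, and $T_1,T_2,T_3,T_6$ violate (V1). For $T_5$ and $T_7$, (V3) and (V2) force the whole tail into $X$, again violating (V1).

The other 23 are checked in the same way. Let $p$ be the greatest middle entry. By (V4), $X$ contains $p$ or the last entry less than $p$. From either start, adding the entries required by (V2) and (V3) leads to a $132$. For example, in $52\ul{6}314$, if $5\in X$ then (V3) gives $1\in X$, and if $4\in X$ then (V2) gives $2\in X$. Either way $X$ contains $263$.
\end{proof}

\section{The algorithm}\label{sec:alg}

The algorithm decides when to empty the pop stack by working from the end of the input.

\begin{alg}\label{alg}
While some entry is not yet in a block, let $v$ be the last such entry.
\begin{enumerate}
\item If no valid segment ends at $v$, reject.
\item Otherwise make the longest valid segment ending at $v$ a block.
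\end{enumerate}
Accept once every entry is in a block.
\end{alg}

Validity always refers to the whole permutation. On $25361$ the algorithm returns $2|5361$, so the pop stack produces $21635$, which the stack sorts. Notice that the valid prefix $25$ cannot be extended to a valid division. On $243651$ the algorithm chooses $651$ and then rejects, because $3$, $43$ and $243$ violate (V4), (V3) and (V1).

\begin{lem}\label{lem:overlap}
Let $X,Y,Z$ be consecutive segments. If $XY$ and $YZ$ are valid, then so is $X$.
\end{lem}
\begin{proof}
Conditions (V1) and (V2) pass from $XY$ to $X$. If (V3) or (V4) fails for $X$, there are entries $u\in X$, $w$ and $q$ with $q<w<u$, where $q$ is after $X$, and $w$ is either after $u$ in $X$ or before $X$. Since $XY$ is valid, every entry after $Y$ exceeds $w$. Hence $q\in Y$, and $q$ together with any entry of $Z$ straddles $w$. This contradicts (V2) for $YZ$.
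\end{proof}

\begin{lem}\label{lem:local}
Algorithm \ref{alg} accepts every permutation with no bad entry.
\end{lem}
\begin{proof}
Suppose it rejects at $v$. Among the valid segments containing $v$, take one that ends as early as possible. It ends after $v$, so it ends in a block already chosen. It does not end at the last entry of that block, since it would be longer than the block. So it has the form $XY$, where the block is $YZ$ and $v\in X$. By Lemma \ref{lem:overlap}, $X$ is valid, and it ends earlier.
\end{proof}

It remains to show that a bad entry forces a member of $\cB$. {\em In the next three lemmas, $\pi$ avoids $\cB$ and $b$ is supposed to be its least bad entry.} We use the notation of Section \ref{sec:prelim}.

\begin{lem}\label{lem:head}
If neither $H_1$ nor $H_2$ occurs, then the middle entries increase and one of $H_3,\dots,H_9$ occurs.
\end{lem}
\begin{proof}
By hypothesis $a$ is the first middle entry, and no large entry follows it. Suppose $u\prec v$ are middle entries with $u>v$. As $v<b$, some valid segment contains $v$. It omits $a$ because $a\,u\,v$ is a $132$, so it contains $c$ by (V4). Then it contains $b$, which is impossible. So the middle entries increase.

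Assume that no head occurs. Let $t$ be the least of $m$ and the entries of $[a,b]$, and let $s$ be the first entry with $t<s\le a$. We show that $[s,b]$ is valid.

If $s\ne a$, then $s$ and $t$ are small and $s\prec a\prec t$. The entries between $s$ and $a$ are small, as there is no $H_5$. Each small entry after $a$ is less than $s$, as there is no $H_7$ or $H_8$. It is then less than every entry between $s$ and $a$, as there is no $H_6$.

Whether or not $s=a$, it follows that all values in $[s,b]$ lie between $t$ and $b$ inclusive. No entry before $s$ has such a value, and all entries after $b$ are at least $t$. This gives (V2) and (V4). The high entries are the middle entries and $b$, which gives (V3). The first and last entries of a $132$ in $[s,b]$ would have to be small, and on the same side of $a$. Before $a$ this gives $H_9$, and after $a$ it gives $H_3$ or $H_4$. So (V1) holds too, and $b$ is not bad.
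\end{proof}

\begin{lem}\label{lem:tail}
None of $T_1,T_2,T_3,T_5,T_6,T_7$ occurs. If $T_4$ occurs then $H_2$ occurs. If $T_8$ or $T_9$ occurs then $H_1$ or $H_2$ occurs.
\end{lem}
\begin{proof}
The first two columns of Table \ref{table:B} list all unions of $H_1$ or $H_2$ with one of $T_1,\dots,T_7$, except for $H_2$ with $T_4$. So suppose neither $H_1$ nor $H_2$ occurs, and fix a head given by Lemma \ref{lem:head}. We must show that every tail yields a member of $\cB$.

\case{one of $T_1,\dots,T_7$}
The union of the head and tail is the permutation in the table, with two possible exceptions. In $H_4$, the entry $a'$ may exceed an entry $w>a$ of the tail. Then the tail is $T_3$, $T_5$ or $T_7$, and we can choose $w$ to follow an entry $d<a$ of the tail. So $a\,1\,a'\,2\,b\,d\,w$ is $4162735$. In $H_5$, the entry $x$ may be less than an entry $y$ of the tail. Then the tail is $T_2$, $T_4$ or $T_6$, and $2\,x\,a\,1\,b\,y\,c$ is $2641573$.

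\case{$T_8$}
Write the tail as $x'\,a\,b\,y\,c$. If $x'$ follows the first entry $s$ of the head, then the head is one of $H_5,\dots,H_9$, and it has an entry $t<s$ after $a$. Thus $s\,x'\,a\,t\,b\,y\,c$ is $2641573$. Otherwise $x'$ precedes the head, and the union is in the table unless the head is $H_5$. For $H_5$, either $x<y$ and we have $2641573$, or $x>y$ and $x'\,2\,x\,a\,1\,c$ is $526413$.

\case{$T_9$}
Write the tail as $a\,p\,t\,b\,c\,q$. To avoid $4162735$, every small entry between $a$ and $p$ must exceed every small entry after $p$.

Suppose that all small entries of the head that follow $a$ also follow $p$. Then the union is in the table, except for $H_4$, where $a'>p$ and $a\,1\,a'\,2\,b\,c\,q$ is $4162735$.

Suppose instead that one of them precedes $p$. For $H_3,H_4,H_8$ they must then all precede $p$, and replacing the $b$ of the head by $p\,t$ gives $524361$, $425361$, $352461$ respectively. For $H_5,H_7,H_9$, if the entry $1$ precedes $p$ we may replace it by the smaller entry $t$. The head together with $p,c,q$ is then in the table. For $H_6$, either $t$ can replace the entry $2$, with the same result, or $3\,1\,a\,2\,p\,t$ is $425361$.
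\end{proof}

From now on let $y$ be the greatest entry of $[b,c]$, and write $[b,c]=[b,y]Z$. Let $q$ be the least entry after $c$, with $q=\infty$ if there is none. Note that $q>a$.

\begin{lem}\label{lem:shape}\leavevmode
\begin{enumerate}
\item The entries of $[b,y]$ that are at least $b$ increase. Any other entry of $[b,y]$ is less than $a$, and if there is one then $H_2$ occurs.
\item $Z<[b,y]$ and $Z<q$.
\item $Z$ avoids $132$, and no increasing pair in $Z$ straddles an entry before $b$.
\end{enumerate}
\end{lem}
\begin{proof}
The entries of $[b,c]$ that are at least $b$ increase, as there is no $T_6$.

Suppose some entry of $[b,c]$ has value strictly between $a$ and $b$, and let $z$ be the first. It lies in a valid segment, since $z<b$. This segment omits the bad entry $b$, and hence $a$, so it contains $c$ by (V4). Thus $[z,c]$ avoids $132$, and none of its increasing pairs straddles $b$ or an earlier entry. In particular $[z,c]<b$. No entry between $b$ and $z$ is less than $a$, as there is no $T_3$ or $T_5$. So $[b,y]$ is increasing and $Z=[z,c]$. Finally $Z<q$, as there is no $T_7$.

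Otherwise every entry of $[b,c]$ is at least $b$ or less than $a$. Then $Z<a<q$, and $Z$ avoids $132$, as there is no $T_1$. No entry before $b$ has value strictly between $m$ and $a$, so (3) holds. An entry $d<a$ of $[b,y]$ exceeds all of $Z$, as there is no $T_2$. Then $a\,b\,d\,y\,c$ is a $T_4$, so $H_2$ occurs.
\end{proof}

\begin{lem}\label{lem:nobad}
A permutation that avoids $\cB$ has no bad entry.
\end{lem}
\begin{proof}
Suppose it has one, and keep the notation above. We will extend $[b,c]$ to the left to obtain a valid segment.

Let $\omega$ be the subsequence of all entries $v$ at or before $y$ with $c<v\le y$. It includes every middle entry and all of $[b,y]$. We need two facts about it.
\begin{enumerate}
\item[(F1)] {\em The entries of $\omega$ greater than $q$ increase.} A decreasing pair of them would form $254613$, $524613$ or $542613$ with $a,y,c,q$.
\item[(F2)] {\em Every component of $\omega$ avoids $132$, and is a single entry or a skew sum.} The last component is $y$. Any other component avoids $2413$, $3142$, $2431$ and $4132$, because appending $y\,c$ turns these into $352461$, $425361$, $354261$ and $524361$. The first two patterns show that it is a single entry or a skew sum. A $132$ would lie within one of the two summands, and so give $2431$ or $4132$.
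\end{enumerate}

Let $S$ be the first component of $\omega$ with an entry at least $\min(b,q)$, and let $s$ be its first entry. Then $s=b$ or $s\prec b$. The entries of $\omega$ after $S$ increase. This follows from (F1) if $q<b$, and from Lemma \ref{lem:shape}(1) if $q>b$, since then $b\in S$. Hence the part $J$ of $\omega$ from $s$ to $y$ avoids $132$. We claim that
\begin{enumerate}
\item[(A)] no entry $x$ of $[s,b]$ exceeds $y$;
\item[(B)] no entry $t$ of $[s,b]$ is small;
\item[(C)] no middle entry $w$ of $[s,b]$ is less than an entry $z$ of $Z$.
\end{enumerate}

Granting this, $[s,c]=JZ$ with $J>Z$, so (V1) holds. An entry before $s$ with value between $c$ and $y$ lies in an earlier component of $\omega$, so it is less than $q$ and less than all of $J$. With Lemma \ref{lem:shape}(3), this gives (V2) and (V4). The high entries are those greater than $q$. They lie in $J$, and (F1) gives (V3). So $[s,c]$ is valid, a contradiction.

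The claim is trivial if $s=b$. In each remaining case we take a counterexample $x$, $t$ or $w,z$ and exhibit a member of $\cB$.

\case{$s$ is large}
Here $b<s<y$. Suppose a middle entry $r$ precedes $s$. It lies in an earlier component of $\omega$, so $r<J$. Then $r\,s\,x\,b\,y\,c$ is $246351$, while $r\,s\,t\,b\,y\,c$ is $351462$ and $r\,s\,w\,b\,z\,c$ is $263541$.

Suppose no middle entry precedes $s$. Then $s\,a\,b\,y\,c$ is a $T_8$, so $H_1$ or $H_2$ occurs. An $H_1$ would form $426351$, $425361$ or $524361$ with $s,y,c$. So there is a middle entry $a'$ with $s\prec a'\prec a$. For (A), either $s\,x\,a'\,a\,b\,y\,c$ is $5732461$ or $s\,a'\,x\,b\,y\,c$ is $426351$. For (B), inserting $t$ in $s\,a'\,a\,b\,y\,c$ gives $6143572$, $6413572$ or $6431572$. For (C) we have $a<z<b$, so $s\,a'\,a\,b\,y\,z\,c$ is $6425731$ or $6325741$.

\case{$s$ is middle and $[b,y]$ has an entry $d<a$}
Every middle entry forms a decreasing pair with $d$, so they all lie in $S$, and $s$ is the first of them. By Lemma \ref{lem:shape}, $H_2$ occurs, so $s\ne a$. For (A), $s\,x\,b\,d\,y\,c$ is $364251$. For (B), inserting $t$ in $s\,a\,b\,d\,y\,c$ gives $5146372$ or $5416372$. Condition (C) holds because $Z<d<a$.

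\case{$s$ is middle and $[b,y]$ is increasing}
Let $e$ be the last entry of $S$. By (F2), $e\le s<b$, so $e\prec b$ and $b\notin S$. Any large entry of $\omega$ lies in the component of $b$. So $S$ consists of middle entries, and by its definition one of them exceeds $q$. Let $p$ be the first that does. Either $s=p$, or
\[
s\prec p\prec e\qquad\text{and}\qquad e<s<q<p.
\]

For (A) we show that $[s,b]$ has no large entry $x$ at all. If $x\prec p$, then $s\,x\,p\,e\,b\,c$ is $364251$. If $p\prec x$, then inserting $a$ in $p\,x\,b\,c\,q$ gives $246513$, $426513$ or $462513$.

For (B), if $t\prec p$ then $s\,t\,p\,e\,b\,c\,q$ is $4163725$. So let $p\prec t$. If $p\prec a$, then inserting $a$ in $p\,t\,b\,c\,q$ gives $531624$ or $513624$. Otherwise $a\,p\,t\,b\,c\,q$ is a $T_9$, so $H_1$ or $H_2$ occurs. The large entry $x$ of an $H_1$ precedes $p$ by the previous paragraph, and $a\,x\,p\,t\,b\,c$ is $364152$. The entry $a'$ of an $H_2$ is less than $p$ by (F1), and $a'\,a\,p\,t\,b\,c$ is $435162$.

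For (C) we have $w<z<q<p$. If $w\prec p$ then $e<w$, since $S$ avoids $132$, and we replace $w$ by $e$. Now $p\,w\,b\,z\,c\,q$ is $526314$.
\end{proof}

\begin{lem}\label{lem:antichain}
No member of $\cB$ contains another.
\end{lem}
\begin{proof}
There is nothing to prove for members of length 6. For the nine permutations of length 7 in the lower part of Table \ref{table:B}, one checks that no single deletion is in the table.

Now take a member of one of the columns $H_3,\dots,H_9$. We show that deleting any entry leaves no bad entry, which suffices by Lemmas \ref{lem:local} and \ref{lem:unsortable}. First, $b$ is the only bad entry. In the seven columns, the entries before $b$ split into valid segments as
\[
a|132,\quad a1a'|2,\quad 2x|a1,\quad 31a|2,\quad 2a|31,\quad 2a|1|3,\quad 2|43a1.
\]
An additional leading entry in row $T_8$ is a segment on its own. An additional entry $p$ in row $T_9$ joins the segment of $a$, except that for $25371846$ we use $2|5371$. Each entry after $b$ is valid on its own, or lies in the valid segment $[v,c]$, where $v$ is the first entry after $b$ that exceeds $a$.

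Next delete an entry other than $b$. If it belongs to the head and is not $a$, or if it is $a$ and the head is $H_4$, then no head remains and the middle entries increase. So the segment $[s,b]$ in the proof of Lemma \ref{lem:head} is valid. If it is $a$ or $c$ in row $T_9$ (other than the $a$ of $H_4$), then $[b,q]$ is valid. In every other case, either $b$ is valid on its own, or the segment from $b$ to the last remaining entry less than $a$ is valid.
\end{proof}

\begin{thm}\label{thm:main}
For a permutation $\pi$, the following three conditions are equivalent.
\begin{enumerate}
\item $\pi$ is sortable by a pop stack, a queue and a stack in series.
\item Algorithm \ref{alg} accepts $\pi$.
\item $\pi$ avoids every member of $\cB$.
\end{enumerate}
The basis of the sortable permutations is $\cB$. It has $108$ elements, all of length at most $9$.
\end{thm}
\begin{proof}
Lemma \ref{lem:unsortable} shows that (1) implies (3). Lemmas \ref{lem:nobad} and \ref{lem:local} show that (3) implies (2), and Lemma \ref{lem:SV} shows that (2) implies (1). By Lemma \ref{lem:antichain}, $\cB$ is the basis.
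\end{proof}

\section{The generating function}\label{sec:gf}

In this section the variable $z$ marks length. Let
\[
C=\frac{1-2z-\sqrt{1-4z}}{2z}=z+2z^2+5z^3+\cdots
\]
count the nonempty permutations avoiding $132$. Put $K=1+C$, so that $C=zK^2$ and $K=1/(1-zK)$.

For $i,j\in\{0,1\}$, let $M_{ij}$ count nonempty permutations together with a prescribed first block if $i=1$ and a prescribed last block if $j=1$, such that some valid division has the prescribed blocks. The two blocks may coincide. We want the entry $F=M_{00}$ of the $2\times2$ matrix $M=(M_{ij})$.

Let $B$ be a valid prefix of $\pi$. Its {\em gaps} $G_1<\dots<G_k$ are the maximal nonempty sets of consecutive values missing from $B$. We regard each as a subsequence of $\pi$. The {\em piece} of $B$ records the pattern of $B$, and which of the $|B|+1$ spaces below, between and above its values hold a gap. Its weight is $z^{|B|}u^k$. A gap above $\max B$ is the {\em top gap}. The increasing pieces have generating function
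\[
I(u)=\frac{z(1+u)^2}{1-z-zu}.
\]

For a prefix, only (V1) and (V3) impose conditions. Pieces with no high entry contribute $C(1+u)$. A piece with high entries $h_1<\dots<h_r$ has the form $D_0h_1D_1\cdots h_rD_r$, where $D_0>\dots>D_r$ are possibly empty sequences of low entries avoiding $132$. It has a gap just below $h_1$, and an optional gap just above each $h_i$. So all pieces are counted by
\[
P(u)=C(1+u)+uK\sum_{r\ge1}\bigl(zK(1+u)\bigr)^r=\frac{C(1+u)^2}{1-Cu}.
\]

\begin{lem}\label{lem:gaps}
Fix a piece with $k\ge1$ gaps. The ways to complete it to a permutation having a valid division with this first block, and with a prescribed last block if $j=1$, are counted by $(M^k)_{0j}$. Consequently
\begin{equation}\label{eq:row1}
M_{1j}=P(M)_{0j}+jC\qquad(j=0,1).
\end{equation}
\end{lem}
\begin{proof}
Take a division with valid first block $B$, and reverse every block. The result avoids $231$ if and only if, after $B$, it lists $G_1,\dots,G_k$ in that order, each avoiding $231$. So the valid divisions beginning with $B$ are obtained as follows. Choose a valid division of each gap, and list them in order. Then, for any set of indices $i<k$, {\em fuse} the last block of $G_i$ with the first block of $G_{i+1}$. Within a fused block, the gaps appear in decreasing order.

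The permutation determines the fusions, since $G_i$ and $G_{i+1}$ are fused exactly when an entry of $G_{i+1}$ precedes an entry of $G_i$. The entries occurring in such pairs are those of the two fused blocks, so these blocks are determined as well. Conversely, the piece, the patterns of the gaps and the fused blocks determine the permutation. Given these, prescribing the last block of the permutation amounts to prescribing that of $G_k$. The completions are therefore counted by $\sum M_{0i_1}M_{i_1i_2}\cdots M_{i_{k-1}j}$, where the indices record the fusions.

Now sum over pieces. Those with no gaps contribute $C$. This is included in $P(M)_{00}$, and must be added when $j=1$.
\end{proof}

To find $M_{0j}$ we must select one first block for each permutation. Call a valid prefix {\em reducible} if it can be written $B'B''$, with both parts nonempty, so that
\begin{enumerate}
\item[(R1)] $B'$ lies below all later entries of $\pi$, or
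\item[(R2)] $B'$ is increasing and $B'>B''$.
\end{enumerate}
In either case $B'$ and $B''$ are valid. Comparing the first and last entries shows that the two cases are exclusive.

In (R1), $B''$ is increasing by (V1). Taking $B'$ as long as possible excludes those $B''$ that have a low first entry and length at least two, which are counted by $zI$. So these pieces contribute $C(1-z)I$. In (R2), $B'$ is the first increasing run and $B''$ is low by (V3), so the contribution is $CI$. Thus the irreducible pieces are counted by
\[
P^*(u)=P(u)-(2-z)C\,I(u).
\]

Fix a sortable $\pi$ and, if $j=1$, a last block $L\ne\pi$ of some valid division. We then consider only divisions ending in $L$. When $j=0$, conditions mentioning $L$ are to be ignored. Call a prefix {\em usable} if it is irreducible and is the first block of a valid division. A usable prefix exists, since a reducible first block can be split. We will select the longest.

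\begin{lem}\label{lem:longest}
A usable prefix $B$ is not the longest if and only if $\pi$ begins $BDRZN$, where
\begin{itemize}
\item $R$ and $N$ are nonempty, $R$ is increasing, $B<RZ$ and $Z<R$;
\item $DN$ consists of all entries outside $B$ that are less than $\max B$;
\item $RZN$ is a block, other than $L$, of a valid division beginning with $B$;
\end{itemize}
and one of the following holds:
\begin{enumerate}
\item $D$ is empty;
\item $B$ is increasing, $D$ is nonempty and avoids $132$, and $D<BN$;
\item $B$ is increasing, $Z$ is empty, $N<D<B$, and $D$ consists of one or more increasing runs, each below the previous one.
\end{enumerate}
\end{lem}
\begin{proof}
Given such a decomposition, replace the blocks covering $BDRZN$ by $BDR|ZN$ in cases (1) and (2), and by the single block $BDRN$ in case (3). The new first block satisfies (V1) and (V3). The segment $ZN$ is valid, because it is a suffix of a valid segment and lies below the part removed. The new first block does not satisfy (R1), since $B$ is irreducible and $N<\max B$. It does not satisfy (R2): in (1) and (2) it ends with its maximum, and in (3) its first increasing run is $B<R$. So it is usable.

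Conversely, let $BY$ be a longer usable prefix. Suppose $v\in Y$ and $v<\max B$. By (V1) for $BY$, all entries of $B$ up to its maximum exceed $v$. They are therefore high in $B$ and increase, and by (V3) the other entries of $B$ are low. As $B$ does not satisfy (R2), there are no others. We have shown:
\begin{equation}\label{eq:star}
\text{if $v\in Y$ and $v<\max B$, then $B$ is increasing and $v<B$.}
\end{equation}
As $BY$ does not satisfy (R2), it follows that $Y$ has an entry greater than $\max B$. Let $y$ be the first, and let $D$ be the part of $Y$ before it. As $BY$ does not satisfy (R1), some entry after $y$ is less than $\max B$.

Take a valid division beginning with $B$. By the description in Lemma \ref{lem:gaps}, the block of $y$ is $EN$, where $E$ is the first block of the top gap and starts with $y$, and $N$ consists of all later entries less than $\max B$. This block is not $L$, since it meets $BY$. Write $E=RZ$, where $R$ is the first increasing run. If $Z$ is nonempty, its first entry is less than $y$ by (V1) for $E$, and is outside $BY$ by (V1) for $BY$.

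Suppose $BY$ ends in $R$. In a valid division beginning with $BY$, any entries of $Z$ lie in the same block as the last entry of $N$, by (V4) with $p=\max B$. That block omits $y$, so $Z<y$ by (V2). Thus $Z<R$. If $D$ is nonempty, then $B$ is increasing and $D<B$ by \eqref{eq:star}, and $D<N$ by (V3) for $BY$. We are in case (1) or (2).

Suppose $BY$ extends beyond $R$. Then $Z$ is empty, and $Y$ contains the first entry of $N$, which belongs to the second highest gap. By \eqref{eq:star}, $B$ is increasing and $DN<B$. Since $BY$ is irreducible, $Y=DRN'$ with $N'$ a nonempty prefix of $N$ and $D$ nonempty. By (V1) and (V3) for $BY$, the sequence $D$ lies above $N'$ and below the rest of $N$. Then (V2) for $RN$ forces $N'=N$. Finally $D$ is a union of blocks of the division beginning with $B$, and $D>N$. Each of these blocks is increasing by (V3), and below the previous one by (V4). We are in case (3).
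\end{proof}

Define
\[
\kappa=(2-z)C+\frac{C^2(1+C^2)}{1-C}+\frac{z^2C}{(1-z)(1-2z)},\qquad Q(u)=P(u)-\kappa I(u).
\]

\begin{lem}\label{lem:row0}
We have
\begin{equation}\label{eq:row0}
M_{0j}=Q(M)_{0j}+jC\qquad(j=0,1).
\end{equation}
\end{lem}
\begin{proof}
The term $jC$ accounts for $L=\pi$. By Lemma \ref{lem:gaps}, the other objects, each with a choice of usable prefix, are counted by $P^*(M)_{0j}$. We subtract the choices described in Lemma \ref{lem:longest}. The decomposition there is determined by $\pi$ and $B$, and its three cases are disjoint.

The top gap of $B$ has prescribed first block $RZ$. The possible pieces for this block are counted by $I$ when $Z$ is empty, and by $CI$ otherwise, as for (R2). So the top gap contributes $K\,I(M)_{0j}$ in cases (1) and (2), and $I(M)_{0j}$ in case (3). The condition $RZN\ne L$ is accounted for by $(M^0)_{01}=0$. It remains to count the choices of $B,D,N$.

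In case (1), $B$ is any irreducible piece with a top gap and at least one other gap. Each other gap is a single block, counted by $C$. Irreducibility does not depend on the presence of a top gap, so we obtain
\[
A_1=\frac{P^*(C)}{1+C}-P^*(0)=\frac{C^2}{1-C}-(2-z)C\Bigl(C-\frac{z}{1-z}\Bigr).
\]
In case (2), let $r=|B|$. Then $N$ is given by a possibly empty sequence avoiding $132$ in each of the $r$ spaces below $\max B$, not all of them empty. This gives
\[
A_2=C\sum_{r\ge1}z^r(K^r-1)=C\Bigl(C-\frac{z}{1-z}\Bigr).
\]
In case (3), the choices of $B$, $D$ and $N$ give
\[
A_3=\frac{z}{1-z}\cdot\frac{z}{1-2z}\cdot C.
\]
Since $(1-z)C-z=C^2/K$, we have
\[
K(A_1+A_2)=\frac{KC^2}{1-C}-C^3=\frac{C^2(1+C^2)}{1-C}.
\]
Hence $P^*-\bigl(K(A_1+A_2)+A_3\bigr)I=Q$.
\end{proof}

\begin{thm}\label{thm:gf}
The equation
\begin{equation}\label{eq:quartic}
(u-C)\bigl(u-Q(u)\bigr)=C\,P(u)
\end{equation}
has exactly two solutions $u_1,u_2$ in $z\mathbb Q[[z]]$. The generating function of the nonempty permutations sortable by a pop stack, a queue and a stack in series is
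\[
F=\frac{u_1Q(u_2)-u_2Q(u_1)}{u_1-u_2-Q(u_1)+Q(u_2)}.
\]
In particular, $F$ is algebraic.
\end{thm}
\begin{proof}
Every division of a permutation of length at most two is valid. So $M_{00}=z+2z^2+O(z^3)$, and the other entries of $M$ are $z+4z^2+O(z^3)$. The trace of $M$ is $2z+O(z^2)$ and its determinant is $-2z^3+O(z^4)$. Hence $M$ has distinct eigenvalues $u_1=2z+\cdots$ and $u_2=-z^2+\cdots$ in $\mathbb Q[[z]]$.

As $M_{01}\ne0$, there are column eigenvectors $(1,g_1)^T$ and $(1,g_2)^T$, with $g_1\ne g_2$. Applying the rows \eqref{eq:row0} and \eqref{eq:row1} to them gives
\[
u_i=Q(u_i)+Cg_i,\qquad u_ig_i=P(u_i)+Cg_i.
\]
Eliminating $g_i$ shows that $u_i$ satisfies \eqref{eq:quartic}. After multiplication by $(1-Cu)(1-z-zu)$, that equation is a quartic in $u$ over $\mathbb Q(z,C)$, with power series coefficients, which reduces to $u^2=0$ at $z=0$. So $u_1,u_2$ are algebraic, and there are no other solutions in $z\mathbb Q[[z]]$.

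Finally $F+M_{01}g_i=u_i$ for $i=1,2$, so $F=(u_2g_1-u_1g_2)/(g_1-g_2)$. Substituting $Cg_i=u_i-Q(u_i)$ gives the formula.
\end{proof}

Since $P$ and $Q$ are divisible by $z$, equations \eqref{eq:row1} and \eqref{eq:row0} also determine the coefficients recursively. They give
\[
F=z+2z^2+6z^3+24z^4+120z^5+685z^6+4148z^7+25661z^8+\cdots,
\]
and these terms agree with the values reported in \cite{SV}.

\end{document}
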